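\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\I}{{\bf I}}
\newcommand{\one}{{\bf 1}}
\newcommand{\e}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\D}{\nabla}
\newcommand{\La}{\Delta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

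\begin{document}
\title[Harnack inequality under a lower Ricci bound]{Harnack inequality for nondivergent operators of $p$-Laplacian type under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Krylov--Safonov Harnack inequality for viscosity solutions of degenerate and singular nondivergent equations on Riemannian manifolds, assuming only a lower bound of Ricci curvature. The coefficients need not be continuous. They are required to satisfy the Cordes condition relative to the $p$-Laplacian, $1<p<\infty$. In every dimension $n\geq4$ we show that the constant in this condition cannot be enlarged.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we study how far a nondivergent operator may be from the $p$-Laplacian, $1<p<\infty$, if its Harnack constant is to be controlled by Ricci curvature alone. For a tangent vector $\xi\neq0$ of a Riemannian manifold, put
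$$P_\xi:=\I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2},\qquad\mbox{so that}\qquad \La_pu=|\D u|^{p-2}\tr\left(P_{\D u}D^2u\right).$$
Our model equation is
\begin{equation}\label{eq-model}
|\D u|^{p-2}\left\{\tr(A\,D^2u)+\langle b,\D u\rangle\right\}=f,
\end{equation}
where $A=A(x,\D u)$ is symmetric and uniformly elliptic, $b$ is bounded, and neither is assumed to be continuous.

For $A=P_{\D u}$, Ricci curvature governs the theory. This goes back to Yau \cite{Y} for $p=2$; see \cite{WxZ,DLZ,BGM} for gradient estimates with general $p$. For rough coefficients, Cabr\'e \cite{Ca} proved the Harnack inequality under nonnegative sectional curvature by an Aleksandrov--Bakelman--Pucci (ABP) estimate. Seick Kim \cite{K} relaxed this hypothesis to one adapted to the operator, and Wang and Zhang \cite{WZ} allowed a negative lower bound of sectional curvature. Parabolic versions are in \cite{KKL,KL}. The recent estimates of Jeffres and Li \cite{JL} for fully nonlinear equations also assume a sectional curvature bound.

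The work closest to ours is that of Soojung Kim \cite{SK}, which contains two Harnack inequalities. The first, \cite[Theorem 1.1]{SK}, concerns $\La_pu=f\in L^\infty$ under $\Ric\geq-(n-1)\kappa$. The second, \cite[Theorem 1.4]{SK}, covers \eqref{eq-model} with $\ld\I\leq A\leq\Ld\I$, provided that
\begin{equation}\label{eq-pucci-curv}
\cM^-_{\ld,\Ld}(R(e))\geq-(n-1)\kappa\quad\mbox{for all unit vectors $e$}.
\end{equation}
Here $R(e)=R(\cdot,e)e$, and $\cM^-_{\ld,\Ld}(S)$, $\cM^+_{\ld,\Ld}(S)$ are the infimum and supremum of $\tr(AS)$ over $\ld\I\leq A\leq\Ld\I$. As soon as $\ld<\Ld$, condition \eqref{eq-pucci-curv} is much stronger than a Ricci bound. For instance, a Ricci-flat manifold satisfies it with $\kappa=0$ only if it is flat.

We show that a Ricci bound suffices whenever
\begin{equation}\label{eq-cordes}
\left|P_\xi^{-1/2}A(x,\xi)P_\xi^{-1/2}-\I\right|\leq\theta
\end{equation}
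with $\theta<1$, and that for $n\geq4$ it does not suffice for any $\theta>1$. Throughout, $|\cdot|$ is the Hilbert--Schmidt norm. Since $\min_c|cA-\I|^2=n-(\tr A)^2/|A|^2$, the case $p=2$, $\theta<1$ is the classical condition of Cordes \cite{Co}, up to a normalization of $A$. For its version relative to another matrix, see \cite{HS}. The extremal operators of the class \eqref{eq-cordes} are
$$\cC^\pm_\theta(\xi,S):=|\xi|^{p-2}\left\{\tr(P_\xi S)\pm\theta\left|P_\xi^{1/2}SP_\xi^{1/2}\right|\right\}.$$

The ABP estimate and the radial barrier in \cite{Ca,K,WZ,SK} both need an upper bound for the operator applied to the distance function. A Ricci bound does not provide one, and we use neither tool. Instead we place under a supersolution the solution of a penalized obstacle problem, and estimate it by the Bochner formula. The unweighted estimate takes the place of the ABP estimate. The same estimate, weighted by a small power of the solution, takes the place of the barrier.

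Several ingredients come from elsewhere. The Bochner type identity for $|\D u|^{p-2}\D u$ is used for second order estimates by Cianchi and Maz'ya \cite{CM}, Haarala and Sarsa \cite{HS}, and, under Ricci bounds, Benatti and Violo \cite{BV}. The good sign of a monotone penalty term is classical in obstacle problems \cite{BS}. Our weighted interpolation inequality is a variant of one by Lions and Villani \cite{LV}, and the iteration and selection of levels follow De Giorgi's method. The final passage from measure estimates to the Harnack inequality is the Krylov--Safonov argument, as in \cite{IS,SK}.

We now state the results. In the whole paper $(M,g)$ is a smooth, connected, complete manifold of dimension $n\geq2$, and $p':=p/(p-1)$. We fix an exponent $q$ with
$$2\leq q<\infty,\qquad q>n/p,$$
and for $f\geq0$ we write
$$[f]_{B_r(x)}:=r^{p'}\left(\fint_{B_r(x)}f^q\right)^{\frac1{q(p-1)}}.$$

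\begin{thm}[Harnack inequality]\label{thm-main}
Let $1<p<\infty$, $0\leq\theta<1$, $\beta\geq0$, and $\Ric\geq-(n-1)\kappa$ with $\kappa\geq0$. Let $0<R\leq R_0$ and $0\leq f\in C(B_{2R}(z_0))$. If $u\in C(B_{2R}(z_0))$ is a nonnegative viscosity solution of
\begin{equation}\label{eq-main}
\left\{\begin{split}
&\cC^-_\theta(\D u,D^2u)-\beta|\D u|^{p-1}\leq f,\\
&\cC^+_\theta(\D u,D^2u)+\beta|\D u|^{p-1}\geq-f
\end{split}\right.
\end{equation}
in $B_{2R}(z_0)$, then
$$\sup_{B_R(z_0)}u\leq C\left(\inf_{B_R(z_0)}u+[f]_{B_{2R}(z_0)}\right),$$
where $C$ depends only on $n,p,q,\theta,\sqrt\kappa R_0$ and $\beta R_0$.
\end{thm}

The case $\theta=\beta=0$ with constant $f$ gives \cite[Theorem 1.1]{SK}.

\begin{cor}[H\"older estimate and Liouville theorem]\label{cor-holder}
In the setting of Theorem \ref{thm-main}, a solution $u$ of \eqref{eq-main} of any sign satisfies
$$R^\alpha[u]_{C^\alpha(B_R(z_0))}\leq C\left(\|u\|_{L^\infty(B_{2R}(z_0))}+[f]_{B_{2R}(z_0)}\right),$$
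where $\alpha\in(0,1)$ and $C$ depend on the same quantities. If $\kappa=\beta=0$ and $f=0$, every solution on $M$ that is bounded below is constant.
\end{cor}

For Pucci's operators we can replace \eqref{eq-pucci-curv} by a Ricci bound in an explicit range of
$$\nu:=\frac{\Ld-\ld}{\Ld+\ld}.$$

\begin{cor}[Pucci's operators]\label{cor-pucci}
Let $1<p<\infty$, $\kappa,\beta,C_0\geq0$, $0<R\leq R_0$, and $\Ric\geq-(n-1)\kappa$. Assume $n\nu^2<1$. If both $p>2$ and $C_0>0$, assume $n\nu^2<2/p$. Then every nonnegative viscosity solution of
$$|\D u|^{p-2}\cM^-_{\ld,\Ld}(D^2u)-\beta|\D u|^{p-1}\leq C_0,\qquad
|\D u|^{p-2}\cM^+_{\ld,\Ld}(D^2u)+\beta|\D u|^{p-1}\geq-C_0$$
in $B_{2R}(z_0)$ satisfies
$$\sup_{B_R(z_0)}u\leq C\left(\inf_{B_R(z_0)}u+R^{p'}C_0^{\frac1{p-1}}\right),$$
where $C$ depends only on $n,p,\ld,\Ld,\sqrt\kappa R_0$ and $\beta R_0$.
\end{cor}

In $\R^n$ the Harnack inequality needs no Cordes condition. Under a Ricci bound, the condition marks the exact threshold.

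\begin{thm}[Sharpness]\label{thm-sharp}
Let $n\geq4$ and $1<p<\infty$. There are complete $n$-manifolds $M_i$ with $\Ric\geq-1/i$, points $z_i\in M_i$, smooth positive functions $u_i$ without critical points, and measurable fields $A_i$ of symmetric endomorphisms, such that
$$\tr(A_iD^2u_i)=0\ \mbox{ on $M_i$},\qquad \sup_{B_1(z_i)}u_i\Big/\inf_{B_1(z_i)}u_i\to\infty.$$
They can be chosen to have either one of the following properties.
\begin{enumerate}[(a)]
\item For a given $\theta>1$, the $A_i$ satisfy \eqref{eq-cordes} with $\xi=\D u_i$, and have ellipticity constants depending only on $p$.
\item For given $0<\ld<\Ld$ with $(n-2)\nu^2>1$, we have $\ld\I\leq A_i\leq\Ld\I$.
\end{enumerate}
\end{thm}

So for $n\geq4$ the critical value of $\nu$ for the homogeneous Pucci inequalities lies between $1/\sqrt n$ and $1/\sqrt{n-2}$. Above this range, \eqref{eq-pucci-curv} cannot be replaced by a Ricci bound in \cite[Theorem 1.4]{SK}. Example \ref{ex-positive} shows in addition that Cabr\'e's scale invariant inequality fails for a smooth operator on a fixed manifold with $\Ric>0$. We do not settle the endpoint $\theta=1$, the sharpness for $n=3$ or for $\kappa$ exactly zero, or whether the factor $2/p$ in Corollary \ref{cor-pucci} is needed.

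Section \ref{sec-pre} lists the geometric facts we use. Section \ref{sec-visc} constructs the auxiliary function and compares it with a viscosity supersolution. Section \ref{sec-energy} contains the energy and measure estimates. The $L^\e$-estimate is derived in Section \ref{sec-Le}, and the Harnack inequality in Section \ref{sec-Harnack}. The counterexamples are in Section \ref{sec-ex}.

\section{Preliminary: Riemannian geometry}\label{sec-pre}

Until Section \ref{sec-ex} we assume $\Ric\geq-(n-1)\kappa$. A constant is \emph{universal} if it depends only on $n,p,q,\theta$ and upper bounds for $\sqrt\kappa R_0$ and $\beta R_0$. The letters $c,C$ denote positive universal constants unless stated otherwise. All balls have radius at most $10R_0$, and $|E|$ is the volume of $E$.

Let $B_r(x)\subset B_R(x_0)$ and $r\leq R$. The Bishop--Gromov theorem gives
\begin{equation}\label{eq-vol}
|B_r(x)|\geq c\,(r/R)^n|B_R(x_0)|,
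\end{equation}
and therefore
\begin{equation}\label{eq-f}
[f]_{B_r(x)}\leq C(r/R)^{\gamma_0}[f]_{B_R(x_0)},\qquad\gamma_0:=\frac{p-n/q}{p-1}>0.
\end{equation}

On a ball $B$ of radius $r$ we have the Sobolev--Poincar\'e inequality \cite{MS}
$$\left(\fint_B|v-v_B|^{\frac n{n-1}}\right)^{\frac{n-1}n}\leq Cr\fint_B|\D v|,\qquad v\in W^{1,1}(B),$$
where $v_B$ is the mean of $v$. Consequently, if $v=1$ on a subset of $B$ of measure at least $\mu|B|$, then
\begin{equation}\label{eq-sob}
\left(\fint_B|1-v|^{\frac n{n-1}}\right)^{\frac{n-1}n}\leq\frac{Cr}\mu\fint_B|\D v|.
\end{equation}

The Bochner formula for a smooth vector field $V$ reads
\begin{equation}\label{eq-bochner}
\Div\left(\D_VV-(\Div V)V\right)=\tr(\D V\circ\D V)-(\Div V)^2+\Ric(V,V).
\end{equation}

The next lemma moves a test function to a nearby point; compare \cite{AFS,KL}. The sectional curvature bound in it will not enter any final constant.

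\begin{lemma}\label{lem-transport}
Let $d=d(x_1,x_2)>0$ be less than the injectivity radius at $x_2$, and let $\Sec\geq-k_0$, $k_0\geq0$, along the minimizing geodesic from $x_2$ to $x_1$. Let $\Pi$ be the parallel transport along this geodesic, and $\Psi:=\exp_{x_1}\circ\,\Pi\circ\exp_{x_2}^{-1}$. Then $\varrho(x):=d(\Psi(x),x)$ is smooth near $x_2$, and
$$\D\varrho(x_2)=0,\qquad D^2\varrho(x_2)\leq k_0d\,\I.$$
For smooth $y$, the gradient and Hessian of $y\circ\Psi$ at $x_2$ are $\Pi^{-1}\D y(x_1)$ and $\Pi^{-1}D^2y(x_1)\Pi$.
\end{lemma}

\begin{proof}
The distance is smooth near $(x_1,x_2)$. Let $\gamma$ be the geodesic, with unit speed, and let $X$ be parallel along it. The length of $t\mapsto\exp_{\gamma(t)}sX(t)$ is at least $\varrho(\exp_{x_2}sX)$, with equality at $s=0$. At $s=0$ its first derivative vanishes, and its second derivative is $-\int_0^d\langle R(X,\dot\gamma)\dot\gamma,X\rangle\leq k_0d|X|^2$. The last assertion follows from $\Psi(\exp_{x_2}sX)=\exp_{x_1}s\Pi X$.
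\end{proof}

\section{Viscosity solutions and a penalized obstacle problem}\label{sec-visc}

\begin{definition}
A continuous function $u$ is a \emph{supersolution} in an open set if
$$\cC^-_\theta(\D\varphi(x),D^2\varphi(x))-\beta|\D\varphi(x)|^{p-1}\leq f(x)$$
whenever $\varphi$ is $C^2$ near $x$, $u-\varphi$ has a local minimum at $x$, and $\D\varphi(x)\neq0$. It is a viscosity solution of \eqref{eq-main} if both $u$ and $-u$ are supersolutions. The inequalities in Corollary \ref{cor-pucci} are understood in the same way.
\end{definition}

Nothing is required of test functions with vanishing gradient, so solutions in the sense of \cite{SK} are included. For $Q\geq0$ we have $|Q|\leq\tr Q$, and hence
\begin{equation}\label{eq-elliptic}
(1-\theta)\tr(P_\xi Q)\leq|\xi|^{2-p}\left\{\cC^-_\theta(\xi,S+Q)-\cC^-_\theta(\xi,S)\right\}\leq2\tr(P_\xi Q).
\end{equation}

Replacing $u$ by $u/t$ replaces $f$ by $t^{1-p}f$, and $[f]$ by $[f]/t$. Replacing $g$ by $r^{-2}g$ replaces $(\kappa,\beta,f)$ by $(r^2\kappa,r\beta,r^pf)$ and preserves $[f]$. We may therefore work at unit scale, with $\kappa$ and $\beta$ universally bounded. The balls $B_r$ are then concentric.

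In the rest of this section $u\geq0$ is a supersolution in $B_3$, $K\geq1$, and $0<\sigma<1/4$. Set
$$\vartheta:=\frac{1+\theta}2,\qquad b:=\beta+2,\qquad E:=\{u\leq1\}\cap\overline B_2.$$
For $0<\delta\leq\sigma$ and a smooth function $y$, define
\begin{gather*}
w:=(|\D y|^2+\delta^2)^{1/2},\qquad P:=\I+(p-2)\frac{\D y\otimes\D y}{w^2},\\
V:=w^{p-2}\D y,\qquad T:=w^{p-2}P^{1/2}D^2y\,P^{1/2}.
\end{gather*}
The eigenvalues of $P$ lie between $1$ and $p-1$, and $\D V=w^{p-2}PD^2y=P^{1/2}TP^{-1/2}$. Thus
\begin{equation}\label{eq-VT}
\Div V=\tr T,\qquad\tr(\D V\circ\D V)=|T|^2,\qquad|\D V|+w^{p-2}|D^2y|\leq C|T|.
\end{equation}
Write $|Z|_\sigma:=(|Z|^2+\sigma^2)^{1/2}-\sigma$, so that $(|Z|-\sigma)^+\leq|Z|_\sigma\leq|Z|$. The regularized operator is
$$\cA[y]:=\tr T-\vartheta|T|_\sigma-b|V|_\sigma.$$

To avoid boundary conditions, we regard a neighborhood of $\overline B_3$ as an open subset of a closed Riemannian manifold $N$. If $M$ is not compact, $N$ is obtained by doubling a large smooth domain and extending the metric. The geometry of $N\setminus B_3$ will be irrelevant. Choose smooth functions as follows.
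\begin{itemize}
\item $\psi:N\to[0,1]$ equals $1$ on $E$ and vanishes outside the $\sigma$-neighborhood of $E$.
\item $h:=\psi\tilde f$, where $(b+3)\sigma\leq\tilde f-f\leq(b+4)\sigma$ on $B_{5/2}$.
\item $\omega:N\to[0,1]$ vanishes on $B_1$ and equals $1$ outside $B_{5/4}$.
\item $\chi:\R\to[0,1]$ is nonincreasing, with $\chi(s)=1$ for $s\leq1$ and $\chi(s)=0$ for $s\geq1+\sigma$.
\item $\chi_0:\R\to[0,1]$ is nondecreasing, with $\chi_0(s)=0$ for $s\leq\sigma$ and $\chi_0(s)=1$ for $s\geq2\sigma$.
\end{itemize}
For $L>0$, consider on $N$ the equation
\begin{equation}\label{eq-aux}
\cA[y]=H(x,y):=-K\chi(y)(1-\psi)+\chi_0(y)(h+L\omega)+\sigma(y-\sigma).
\end{equation}
We solve it by means of the interior estimate under natural structure conditions. This estimate is used only qualitatively.

\begin{thm}[Trudinger \cite{T}]\label{thm-T}
Let $F(Y,X)$, $Y=(x,z,\xi)$, be smooth and concave in the symmetric matrix $X$, where $x$ ranges in a bounded domain $U\subset\R^n$. Suppose that for $|z|\leq2$,
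\begin{gather*}
\mu^{-1}\I\leq F_X\leq\mu\I,\qquad|F(Y,0)|\leq\mu(1+|\xi|^2),\\
(1+|\xi|)|F_\xi|+|F_z|+|F_x|\leq\mu(1+|\xi|^2+|X|),\\
(1+|X|)|F_{XY}|+|F_{YY}|\leq\tilde\mu(|\xi|)(1+|X|),
\end{gather*}
with a constant $\mu$ and a nondecreasing function $\tilde\mu$. Then smooth solutions of $F(x,y,Dy,D^2y)=0$ with $|y|\leq2$ are bounded in $C^{2,\alpha}(U')$ for $U'\Subset U$. The bound and $\alpha>0$ depend only on $n,\mu,\tilde\mu,U'$ and $U$.
\end{thm}

\begin{lemma}\label{lem-exist}
For each $\delta\in(0,\sigma]$ there are $L>0$ and a smooth solution $y$ of \eqref{eq-aux} such that $\sigma\leq y\leq1+\sigma$ on $N$, and $y\leq2\sigma$ outside $B_{3/2}$.
\end{lemma}

\begin{proof}
Take a smooth $\zeta_0\geq0$ equal to $2$ on $B_{5/4}$ and to $0$ outside $B_{3/2}$. Fix $L>K+\max_N|\cA[\zeta_0]|$. We apply the method of continuity to
$$w^{2-p}\left\{\cA[y]-H_t(x,y)\right\}=0,\qquad H_t:=tH+(1-t)(y-\sigma),\quad0\leq t\leq1.$$
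For $t=0$, the constant $\sigma$ is a solution. We have $\cA[y]\leq0$ at a maximum of $y$, and $\cA[y]\geq0$ at a minimum. Also $H_t>0$ for $y>1+\sigma$, and $H_t<0$ for $y<\sigma$. So every solution satisfies $\sigma\leq y\leq1+\sigma$.

In a chart the equation has the form
$$\tr(PS)-\vartheta\left\{\tr(PSPS)+\sigma^2w^{4-2p}\right\}^{1/2}+F_0(x,z,\xi)=0,$$
where $S=g^{-1}(X-\Gamma(x)\xi)$ and $\Gamma$ denotes the Christoffel symbols. The left side is smooth and concave in $X$. It is uniformly elliptic because $\vartheta<1$. For fixed $\delta$, the quantities $P$, $P_x$ and $(1+|\xi|)\p_\xi P$ are bounded. Since $p>1$, the functions $w^{2-p}$ and $F_0$ and their $(x,z)$-derivatives grow at most linearly in $\xi$, and their $\xi$-derivatives are bounded. For bounded $\xi$, the expression in braces is a quadratic polynomial in $X$ comparable to $1+|X|^2$. Hence Theorem \ref{thm-T} applies, uniformly in $t$.

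Together with Schauder theory, this shows that the set of $t$ for which a smooth solution exists is closed. It is also open. Indeed $\p_yH_t\geq\sigma$, so the linearized operator has a negative zero order coefficient and is invertible on $N$. We obtain a solution for $t=1$.

Finally, suppose that $\max(y-\zeta_0)>2\sigma$. A maximum point lies outside $B_{5/4}$, and $y>2\sigma$ there. At this point $L-K\leq H=\cA[y]\leq\cA[\zeta_0]$, contrary to the choice of $L$.
\end{proof}

In the comparison with $u$ we penalize by a high power of the distance, as in \cite{JJ}, to stay away from vanishing gradients.

\begin{lemma}\label{lem-compare}
If $\delta$ is small enough, the function $y$ of Lemma \ref{lem-exist} satisfies $y\leq u+3\sigma$ in $B_2$.
\end{lemma}

\begin{proof}
Fix $\ell>\max(2,p')$, and $k_0\geq0$ with $\Sec\geq-k_0$ on $B_3$. Choose $d_0\in(0,1/2)$ smaller than the injectivity radius on $\overline B_2$, such that $2(n+p)k_0d_0\leq1$, and such that $u$ and $f$ vary by at most $\sigma$ between points of $\overline B_2$ at distance at most $d_0$. Put $J:=2d_0^{-\ell}$. These choices do not depend on $\delta$ or $L$.

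Suppose that the assertion fails. Then $y(x)-u(x')-Jd(x,x')^\ell$ has a maximum greater than $3\sigma$ on $\overline B_2\times\overline B_2$, say at $(x_1,x_2)$. Therefore
$$y(x_1)>3\sigma,\qquad d:=d(x_1,x_2)\leq d_0,\qquad u(x_2)<1-2\sigma.$$
It follows that $x_1\in B_{3/2}\cap E$ and $x_2\in B_2$. Thus $H\geq h$ at $x_1$, and \eqref{eq-aux} gives
\begin{equation}\label{eq-at-x1}
\tr T-\vartheta|T|-b|V|\geq h(x_1)-(1+b)\sigma\geq f(x_2)+\sigma\quad\mbox{at $x_1$}.
\end{equation}

Let $\xi:=\D y(x_1)$ and $S:=D^2y(x_1)$. The function $y-Jd(\cdot,x_2)^\ell$ has a local maximum at $x_1$, so
$$|\xi|=\ell Jd^{\ell-1},\qquad S\leq C'|\xi|^{\frac{\ell-2}{\ell-1}}\I.$$
Here and below $C',c'>0$ are independent of $\delta$ and $L$. By \eqref{eq-at-x1},
$$\sigma\leq\tr T\leq C'w^{p-1-\frac1{\ell-1}}.$$
The exponent is positive, so $w(x_1)\geq c'$. Hence $\xi\neq0$ for small $\delta$, and $|\xi|/w\to1$ uniformly as $\delta\to0$. With $T_0:=|\xi|^{p-2}P_\xi^{1/2}SP_\xi^{1/2}$, this yields $|T-T_0|\leq o(1)|T|$ and $|V|=(1+o(1))|\xi|^{p-1}$. Since $\vartheta>\theta$ and $b>\beta+1$, for small $\delta$ we deduce from \eqref{eq-at-x1} that
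\begin{equation}\label{eq-strict}
\cC^-_\theta(\xi,S)-(\beta+1)|\xi|^{p-1}\geq f(x_2)+\sigma.
\end{equation}

As $\xi\neq0$, we have $d>0$, and Lemma \ref{lem-transport} applies. Let $\varphi:=y\circ\Psi-J\varrho^\ell$. Then $u-\varphi$ has a local minimum at $x_2$, where
$$\D\varphi=\Pi^{-1}\xi\neq0,\qquad D^2\varphi\geq\Pi^{-1}S\Pi-k_0d|\xi|\,\I.$$
By \eqref{eq-elliptic} and the choice of $d_0$,
$$f(x_2)\geq\cC^-_\theta(\D\varphi,D^2\varphi)-\beta|\xi|^{p-1}\geq\cC^-_\theta(\xi,S)-(\beta+1)|\xi|^{p-1}.$$
This contradicts \eqref{eq-strict}.
\end{proof}

\section{Energy and measure estimates}\label{sec-energy}

\subsection{Energy estimates}
The following proposition is the main step. It is the only consequence of the equation that we use afterwards.

\begin{prop}\label{prop-energy}
There is a universal $a\in(0,1/4]$ with the following property. Let $u\geq0$ be a supersolution in $B_3$, and let $K\geq1$. Then there is $v\in W^{1,2p}(B_{1/2})$ with $0\leq v\leq\min(u,1)$ such that, for $0<\rho\leq1/2$ and $m>1$,
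\begin{equation}\label{eq-energy-a}
\int_{B_\rho}\left(|\D v|^{2p}+K^2\one_{\{v<1\}}\right)\leq C_{\rho,m}\left\{\int_{\{u\leq1\}\cap B_{2\rho}}(K^2+f^2)+K^{2-2m}|B_1|\right\},
\end{equation}
and
\begin{equation}\label{eq-energy-b}
\int_{B_{1/2}}|\D v|^{2p}\leq C\left\{\int_{\{u\leq1\}\cap B_1}(K^2u^{2a}+f^2)+K^{-2}|B_1|\right\}.
\end{equation}
The constant $C_{\rho,m}$ is universal for fixed $\rho$ and $m$.
\end{prop}

\begin{proof}
For each $\sigma$, take $\delta\leq\sigma$ and $y=y_\sigma$ from Lemmas \ref{lem-exist} and \ref{lem-compare}. Put
$$F:=K\chi(y),\qquad G:=K\psi+h+\sigma,\qquad e:=\langle V,\D y\rangle=|V||\D y|.$$
Let $\eta\geq0$ be Lipschitz with compact support in $B_1$.

\emph{Step 1: the Bochner estimate.} In $B_1$ we have $\omega=0$, so \eqref{eq-aux} gives
$$0\leq\tr T+F\leq\vartheta|T|+b|V|+G.$$
We square this and use $(\vartheta s+t)^2\leq\vartheta s^2+t^2/(1-\vartheta)$ to get
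\begin{equation}\label{eq-square}
(\tr T)^2+F^2\leq\vartheta|T|^2-2F\tr T+C(|V|^2+G^2).
\end{equation}
Since $\tr T=\Div V$ and $\chi'\leq0$,
$$-\int\eta^2F\tr T=\int\eta^2K\chi'(y)e+2\int\eta F\langle\D\eta,V\rangle\leq2\int\eta|\D\eta|F|V|.$$
By \eqref{eq-bochner}, \eqref{eq-VT} and the Ricci bound,
$$\int\eta^2|T|^2\leq\int\eta^2(\tr T)^2+C\int\eta|\D\eta||T||V|+C\int\eta^2|V|^2.$$
Insert \eqref{eq-square} here. As $\vartheta<1$, Young's inequality yields
\begin{equation}\label{eq-step1}
\int\eta^2(|T|^2+F^2)\leq C_1\int\left\{\eta^2G^2+(\eta^2+|\D\eta|^2)|V|^2\right\}.
\end{equation}

\emph{Step 2: inserting a weight.} For $0\leq s\leq1/4$, set
$$I_s:=\int\eta^2y^{2s}(|T|^2+F^2),\qquad J_s:=\int y^{2s}\left\{\eta^2G^2+(\eta^2+|\D\eta|^2)|V|^2\right\}.$$
We have $\Div(eV)=e\Div V+\langle\D_VV,\D y\rangle+D^2y(V,V)$, so $|\Div(eV)|\leq Ce|T|$ by \eqref{eq-VT}. For Lipschitz $\Phi$, integration of $\Div(\eta^2\Phi(y)eV)$ therefore gives
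$$\int\eta^2\Phi'(y)e^2\leq C\int|\Phi(y)|\,\eta e\left(\eta|T|+|\D\eta||V|\right).$$
Take first $\Phi(y)=-y^{2s-1}$, and then $\Phi(y)=(y-1)^+\leq\sigma$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-interp}
\int\eta^2y^{2s-2}e^2+\sigma^{-2}\int_{\{y>1\}}\eta^2e^2\leq C_2(I_s+J_s),
\end{equation}
with $C_2$ independent of $s$. On the other hand, \eqref{eq-step1} with $\eta y^s$ in place of $\eta$ gives
$$I_s\leq2C_1J_s+2C_1s^2\int\eta^2y^{2s-2}e^2.$$
Fix $a\in(0,1/4]$ with $4C_1C_2a^2\leq1$. For $s\in\{0,a\}$ we obtain $I_s\leq CJ_s$. Since $F=K$ on $\{y\leq1\}$, this and \eqref{eq-interp} imply
\begin{equation}\label{eq-step2}
\int\eta^2\left\{K^2y^{2s}\one_{\{y\leq1\}}+y^{2s-2}e^2+\sigma^{-2}e^2\one_{\{y>1\}}\right\}\leq CJ_s.
\end{equation}

\emph{Step 3: absorbing $|V|^2$.} From now on, constants may depend on $\rho$ and $m$. Let $\eta=\zeta^{pm}$, where $0\leq\zeta\leq1$, $\zeta=1$ on $B_\rho$, $\zeta$ has compact support in $B_{2\rho}$, and $|\D\zeta|\leq2/\rho$. Then $\eta^2+|\D\eta|^2\leq C\zeta^{2pm-2}$. Considering the cases $|\D y|\geq\delta$ and $|\D y|<\delta$ separately, we find
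\begin{equation}\label{eq-Ve}
|V|^{2p'}+|\D y|^{2p}\leq C(e^2+\sigma^{2p}).
\end{equation}
For every $\e>0$, Young's inequality now gives
$$\zeta^{2pm-2}|V|^2\leq C\e\,\eta^2(e^2+\sigma^{2p})+\e^{1-p}\zeta^{2p(m-1)}.$$
On $\{y>1\}$, take $\e=1/\sigma$. For small $\sigma$, the term with $e^2$ is absorbed by the third term of \eqref{eq-step2}, and the others tend to zero with $\sigma$. On $\{y\leq1\}$, take $\e$ small and fixed, and use $y^{2s}\leq y^{2s-2}$ and
$$\zeta^{2p(m-1)}\leq\e^pK^2\eta^2+(\e^pK^2)^{1-m}.$$
The terms with $e^2$ and $K^2\eta^2$ are then absorbed by the first two terms of \eqref{eq-step2}. Using $y^{2s-2}\geq1/4$, \eqref{eq-Ve} and Lemma \ref{lem-compare}, we arrive at
\begin{equation}\label{eq-step3}
\int_{B_\rho}\left\{|\D y|^{2p}+K^2y^{2s}\one_{\{y\leq1\}}\right\}\leq C\int_{B_{2\rho}}(u+3\sigma)^{2s}G^2+CK^{2-2m}|B_1|+o(1)
\end{equation}
as $\sigma\to0$.

\emph{Step 4: the limit.} As $\sigma\to0$, $G\to(K+f)\one_E$ pointwise and boundedly in $B_1$. So $y_\sigma$ is bounded in $W^{1,2p}(B_{1/2})$. Along a sequence it converges weakly and almost everywhere to some $v$ with $0\leq v\leq\min(u,1)$. Moreover $\one_{\{v<1\}}\leq\liminf\one_{\{y_\sigma\leq1\}}$ almost everywhere. By lower semicontinuity and Fatou's lemma, \eqref{eq-step3} with $s=0$ gives \eqref{eq-energy-a}. With $s=a$, $\rho=1/2$ and $m=2$, it gives \eqref{eq-energy-b}.
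\end{proof}

\subsection{Measure estimate}

\begin{lemma}\label{lem-measure}
There are universal $\mu_0,\e_0>0$ such that, if $u\geq0$ is a supersolution in $B_{3r}(x)$ with
$$|\{u\leq1\}\cap B_r(x)|\leq\mu_0|B_r(x)|\quad\mbox{and}\quad[f]_{B_r(x)}\leq\e_0,$$
then $u(x)\geq3/4$.
\end{lemma}

\begin{proof}
Let $2\alpha:=\frac1n-\frac1{pq}>0$. We first prove the following at unit scale. If $\mu>0$ is below a universal constant and $[f]_{B_1}\leq1$, then
\begin{equation}\label{eq-one-step}
|\{u\leq1\}\cap B_1|\leq\mu|B_1|\quad\Longrightarrow\quad|\{u\leq1-\mu^\alpha\}\cap B_{1/2}|\leq\frac\mu2|B_{1/2}|.
\end{equation}
Take $K=\mu^{-1/q}$. H\"older's inequality gives
$$\int_{\{u\leq1\}\cap B_1}f^2\leq\mu^{1-2/q}|B_1|=K^2\mu|B_1|.$$
So \eqref{eq-energy-a} with $m=q$ and $\rho=1/2$ yields
$$\fint_{B_{1/2}}|\D v|^{2p}\leq CK^2\mu,\qquad|\{v<1\}|\leq C\mu|B_{1/2}|.$$
Since $\D v=0$ almost everywhere on $\{v=1\}$, it follows that $\fint_{B_{1/2}}|\D v|\leq CK^{1/p}\mu$. For small $\mu$, we have $v=1$ on at least half of $B_{1/2}$. By H\"older's inequality and \eqref{eq-sob},
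$$\fint_{B_{1/2}}(1-v)\leq C\mu^{1/n}K^{1/p}\mu=C\mu^{1+2\alpha}.$$
As $v\leq u$, Chebyshev's inequality proves \eqref{eq-one-step}.

Now set $l_0=1$ and $l_{i+1}=l_i\{1-(2^{-i}\mu_0)^\alpha\}$. If $\mu_0$ is small, then $l_i\geq3/4$ for all $i$. If $\e_0$ is small, then $[f]_{B_{2^{-i}r}(x)}\leq l_i$ by \eqref{eq-f}. Applying \eqref{eq-one-step} to $u/l_i$ at scale $2^{-i}r$, we obtain inductively
$$|\{u\leq l_i\}\cap B_{2^{-i}r}(x)|\leq2^{-i}\mu_0|B_{2^{-i}r}(x)|.$$
By continuity, this excludes $u(x)<3/4$.
\end{proof}

\section{$L^\e$-estimates}\label{sec-Le}

Positivity is usually carried from a ball to a larger one by a barrier. Here this is done by the weighted estimate \eqref{eq-energy-b}.

\begin{lemma}\label{lem-doubling}
There are universal $c_1,\e_1>0$ such that, if $u\geq0$ is a supersolution in $B_3$ with $u>1$ in $B_{1/16}$ and $[f]_{B_1}\leq\e_1$, then $u\geq c_1$ in $B_{1/4}$.
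\end{lemma}

\begin{proof}
Let $0<t_0<1$. At every point,
$$\int_0^1(u/t)^{2a}\one_{\{u\leq t\}}\frac{dt}t\leq\frac1{2a}.$$
By Fubini's theorem there is $t\in[t_0,1]$ with
$$\int_{\{u\leq t\}\cap B_1}(u/t)^{2a}\leq\frac{|B_1|}{2a\log(1/t_0)}.$$
Let $v$ be given by Proposition \ref{prop-energy} for $u/t$. The set $\{u\leq t\}$ does not meet $B_{1/16}$. So \eqref{eq-energy-a} with $\rho=1/32$ and $m=2$ gives $|\{v<1\}\cap B_{1/32}|\leq CK^{-4}|B_1|$. For large $K$, then, $v=1$ on at least half of $B_{1/32}$. From \eqref{eq-vol}, \eqref{eq-sob} and \eqref{eq-energy-b} we get
$$\frac{|\{u\leq t/2\}\cap B_{1/2}|}{|B_{1/2}|}\leq2\fint_{B_{1/2}}(1-v)\leq C\left\{K^{-2}+\frac{K^2}{\log(1/t_0)}+\left(\frac{\e_1}{t_0}\right)^{2p-2}\right\}^{\frac1{2p}}.$$
Choose $K$ large, then $t_0$ small, and then $\e_1$ small. By \eqref{eq-vol} and \eqref{eq-f}, this can be done universally so that $2u/t$ satisfies the hypotheses of Lemma \ref{lem-measure} with $r=1/4$ at every $x\in B_{1/4}$. Hence $u\geq3t_0/8$ in $B_{1/4}$.
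\end{proof}

\begin{cor}\label{cor-density}
There are universal $\tilde M>1$ and $\mu_1>0$ with the following property. Let $u\geq0$ be a supersolution in $B_{24r}(x)$, and let $t>[f]_{B_{8r}(x)}$. If $u\leq t$ at some point of $B_{2r}(x)$, then
$$|\{u\leq\tilde Mt\}\cap B_r(x)|\geq\mu_1|B_r(x)|.$$
\end{cor}

\begin{proof}
Suppose that the conclusion fails, with $\mu_1$ small and $\tilde M$ large. Lemma \ref{lem-measure}, applied to $u/(\tilde Mt)$ on balls of radius $r/2$, gives $u>\tilde Mt/2$ in $B_{r/2}(x)$. Lemma \ref{lem-doubling} at scale $8r$ then gives $u\geq c_1\tilde Mt/2>t$ in $B_{2r}(x)$, a contradiction.
\end{proof}

\begin{thm}[$L^\e$-estimate]\label{thm-Le}
Let $u\geq0$ be a supersolution in $B_{25R}(x_0)$ with $u(x_0)+[f]_{B_{25R}(x_0)}\leq1$. Then, for a universal $\e>0$,
$$|\{u>t\}\cap B_R(x_0)|\leq Ct^{-\e}|B_R(x_0)|\qquad\forall t>0.$$
\end{thm}

\begin{proof}
Write $U_t:=\{u>t\}\cap B_R(x_0)$. It suffices to show $|U_{\tilde Mt}|\leq(1-c)|U_t|$ for all $t$ above a large universal constant, and then to iterate.

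Let $x\in U_t$ and $d:=d(x,x_0)$. Let $\gamma:[0,d]\to M$ be a unit speed minimizing geodesic from $x$ to $x_0$. Choose $0<r_0<R-d$ with $B_{r_0}(x)\subset U_t$. The balls $B_{r_0+s}(\gamma(s))$ contain $x$ and lie in $B_R(x_0)$. The set of $s$ for which they lie in $U_t$ is closed and contains $0$. It does not contain $d$, since $u(x_0)\leq t$. Let $B^x$ be the ball given by the largest such $s$.

Looking at slightly larger $s$, we see that the doubled ball $2B^x$ contains a point where $u\leq t$. By \eqref{eq-f} and Corollary \ref{cor-density},
$$|B^x\cap(U_t\setminus U_{\tilde Mt})|\geq\mu_1|B^x|.$$
Vitali's lemma provides disjoint balls $B^{x_i}$ whose fivefold dilates cover $U_t$. Thus
$$|U_t|\leq C\sum_i|B^{x_i}|\leq C|U_t\setminus U_{\tilde Mt}|,$$
as required.
\end{proof}

\section{Harnack inequality}\label{sec-Harnack}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $r=R/25$ and $x_0\in B_R(z_0)$. We claim that
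\begin{equation}\label{eq-local}
\sup_{B_{r/2}(x_0)}u\leq C\left(u(x_0)+[f]_{B_R(x_0)}\right).
\end{equation}
The theorem follows from \eqref{eq-local} and \eqref{eq-f}. Indeed, any two points of $B_R(z_0)$ are joined inside this ball by a path of length less than $50r$.

By homogeneity, it is enough to bound the left side of \eqref{eq-local} when $u(x_0)+[f]_{B_R(x_0)}\leq1$. Let $\alpha:=n/\e$, with $\e$ from Theorem \ref{thm-Le}. Let $Q$ be the maximum of $(1-d(x,x_0)/r)^\alpha u(x)$ on $\overline B_r(x_0)$, attained at $x_1$. We must bound $Q$, so we may assume that it is large. Put $H_0:=u(x_1)\geq Q$ and $d_1:=r-d(x_1,x_0)$, so that $Q=(d_1/r)^\alpha H_0$.

Define $\tau\in(0,1/3)$ by $(1-3\tau)^{-\alpha}=5/4$. Then $u\leq5H_0/4$ in $B_{3\tau d_1}(x_1)$. Thus
$$\tilde u:=\frac52-\frac{2u}{H_0}$$
is a nonnegative supersolution in this ball, with $\tilde u(x_1)=1/2$. Its source term $\tilde f$ satisfies $[\tilde f]_{B_{\tau d_1}(x_1)}\leq C/H_0\leq\e_0$. By Lemma \ref{lem-measure}, the set $\{\tilde u\leq1\}=\{u\geq3H_0/4\}$ fills more than the fraction $\mu_0$ of $B_{\tau d_1}(x_1)$. Hence, by \eqref{eq-vol} and Theorem \ref{thm-Le},
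$$c\,(d_1/r)^n\leq\frac{|\{u>H_0/2\}\cap B_r(x_0)|}{|B_r(x_0)|}\leq CH_0^{-\e}.$$
This says that $Q^\e\leq C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-holder}]
Let $x\in B_R(z_0)$ and $r\leq R/2$. Apply Theorem \ref{thm-main} to $u-\inf_{B_{2r}(x)}u$ and to $\sup_{B_{2r}(x)}u-u$. Adding the results and using \eqref{eq-f}, we get
$$\osc_{B_r(x)}u\leq(1-c)\osc_{B_{2r}(x)}u+C(r/R)^{\gamma_0}[f]_{B_{2R}(z_0)}.$$
Iteration over dyadic radii gives the H\"older estimate. For the last assertion, apply Theorem \ref{thm-main} to $u-\inf_Mu$ and let $R=R_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-pucci}]
Dividing the inequalities by a constant, we may assume $\Ld=1+\nu$ and $\ld=1-\nu$. Every $A$ with $\ld\I\leq A\leq\Ld\I$ is then of the form $\I+B$ with $|B|^2\leq n\nu^2$.

Suppose that $p\leq2$ or $C_0=0$. Multiply the inequalities by $|\D u|^{2-p}$, and note that
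$$C_0|\xi|^{2-p}\leq R^{-1}|\xi|+R^{p'-2}C_0^{\frac1{p-1}}.$$
So $u$ solves \eqref{eq-main} with exponent $2$, with $\theta=\sqrt n\,\nu$, with $\beta+R^{-1}$ in place of $\beta$, and with $f=R^{p'-2}C_0^{1/(p-1)}$. Theorem \ref{thm-main} with $R_0=R$ gives the result.

Suppose that $p>2$ and $C_0>0$. Put $s:=1/(p-1)<1$, and take an orthonormal basis starting with $\xi/|\xi|$. Maximizing a quadratic in $B_{11}$, we find
$$\left|P_\xi^{-1/2}AP_\xi^{-1/2}-\I\right|^2\leq(1-s-sB_{11})^2-B_{11}^2+|B|^2\leq\frac{1-s}{1+s}+|B|^2\leq1-\frac2p+n\nu^2.$$
So \eqref{eq-cordes} holds with some $\theta<1$, and Theorem \ref{thm-main} applies.
\end{proof}

\section{Counterexamples}\label{sec-ex}

The manifolds in Theorem \ref{thm-sharp} are close to the product of a compact manifold and a line. The line is slightly warped near two thin regions, which costs little Ricci curvature. When the Cordes condition fails, the operator gives these regions so much weight that the warping acts as a large drift along the line. The auxiliary notation of the preceding sections is no longer in force.

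\begin{prop}\label{prop-ex}
Let $k\geq2$ and $j\geq1$ be integers with $j\neq2$ and $k+j+1\leq n$. Let $\mu,\mu'>0$, and let $0<\ld<\Ld$ satisfy
\begin{equation}\label{eq-anti}
(\Ld-\ld)^2>\frac{\Ld^2}k+\frac{\ld^2}j.
\end{equation}
For every small $\delta>0$ there are a complete $n$-manifold with $\Ric\geq-C\delta^{1/2}$, a unit vector field $e$, a smooth function $u>0$ without critical points, and measurable symmetric fields $A_0,A$ with the following properties.
\begin{enumerate}[(i)]
\item $A_0e=\mu e$. On $e^\perp$, $A_0$ has $k$ eigenvalues $\ld$, $j$ eigenvalues $\Ld$, and $n-k-j-1$ eigenvalues $\mu'$.
\item $\tr(AD^2u)=0$, and $|A-A_0|+\left|\frac{\D u}{|\D u|}-e\right|\leq C\delta$.
\item $\sup_Bu\geq\exp(\delta^{-1/4}/2)\inf_Bu$ on every unit ball $B$.
\end{enumerate}
Here and in the proof, $c$ and $C$ are independent of $\delta$.
\end{prop}

\begin{proof}
\emph{Step 1: exponents.} Let $l:=j-1$. For $x>0$ put
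$$\gamma:=x\Ld/k,\qquad\alpha:=x\ld/j,\qquad t:=k\gamma-l\alpha=x(\Ld-\ld)+\alpha.$$
By \eqref{eq-anti}, $x_0:=(\Ld-\ld-\ld/j)^{-1}$ is positive. At $x=x_0$ we have $t=1+2\alpha$, and \eqref{eq-anti} becomes $(1+\alpha)^2>k\gamma^2+j\alpha^2$, that is, $t>k\gamma^2+l\alpha^2$. So we can fix $x$ slightly larger than $x_0$, and then $m$, such that
\begin{equation}\label{eq-exponents}
k\gamma(1-\gamma)>l\alpha(1+\alpha),\qquad2\alpha<m<t-1.
\end{equation}
In particular $0<\gamma<1$. Define small numbers $\ve$ and $\tau$ by
$$\ve^{m/2-\alpha}=\delta^2,\qquad\tau:=\ve^{m/2}=\delta^2\ve^\alpha.$$

\emph{Step 2: the compact factor.} For $r\in[0,\pi]$ let
$$\rho:=(\ve^2+\sin^2r)^{1/2},\qquad a:=(\ve/\rho)^{1-\gamma}\sin r,\qquad b:=b_0\rho^{-\alpha}.$$
Then $g_F:=dr^2+a^2g_{S^k}+b^2g_{S^l}$ is a smooth metric on $F:=S^{k+1}\times S^l$. If $l=0$, the last factor is omitted. The Ricci tensor is diagonal, with eigenvalues
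\begin{equation}\label{eq-ricci}
\begin{gathered}
-k\frac{a''}a-l\frac{b''}b,\qquad
-\frac{a''}a+(k-1)\frac{1-a'^2}{a^2}-l\frac{a'b'}{ab},\\
-\frac{b''}b+(l-1)\frac{1-b'^2}{b^2}-k\frac{a'b'}{ab}.
\end{gathered}
\end{equation}
With $z:=\sin^2r/\rho^2\in[0,1)$, we compute
$$a'/a=\{1-(1-\gamma)z\}\cot r,\qquad b'/b=-\alpha z\cot r,$$
and
\begin{align*}
-\rho^2a''/a&=\ve^2+\gamma\sin^2r+(1-\gamma)\{3-(3-\gamma)z\}\cos^2r\geq\gamma(1-\gamma),\\
\rho^2b''/b&=\alpha\sin^2r+\alpha\{(2+\alpha)z-1\}\cos^2r\leq\alpha(1+\alpha).
\end{align*}
Thus $a'b'\leq0$, and $|a'|\leq1$ by concavity. By \eqref{eq-exponents}, the first two eigenvalues in \eqref{eq-ricci} are at least $c\rho^{-2}$. The third is present only if $l\geq2$, and then it obeys the same bound once $b_0=b_0(\ve)$ is small. Hence $\Ric_F\geq c\rho^{-2}$.

\emph{Step 3: the manifold.} Let $h:=1+\delta(\ve/\rho)^m$, and
$$M:=F\times\R\times\R^{n-k-j-1},\qquad g:=g_F+h^2dv^2+g_{\rm Eucl},\qquad e:=h^{-1}\p_v.$$
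This metric is complete. The nonzero blocks of its Ricci tensor are $\Ric_F-D_F^2h/h$ and $\Ric(e,e)=-\La_Fh/h$. Since $|D_F^2h|\leq C\delta\rho^{-2}$, the first is nonnegative for small $\delta$. Moreover
$$\La_Fh=-m\delta\ve^m\rho^{-m-2}\left[\{(k+1)(1-z)+(t-1-m)z\}\cos^2r-\sin^2r\right].$$
By \eqref{eq-exponents}, the square bracket is negative only where $\sin r\geq c$. Therefore
\begin{equation}\label{eq-ric-ex}
\Ric_g\geq-C\delta\tau^2.
\end{equation}

\emph{Step 4: the solution.} Let $A_0$ be $\Ld$ on $\p_r$ and $TS^l$, $\ld$ on $TS^k$, $\mu$ on $e$, and $\mu'$ on the Euclidean factor. At the poles $r=0,\pi$, take the limit along a fixed meridian. Since $k\gamma\ld/\Ld-l\alpha=\alpha$, a function $\phi(r)$ satisfies
$$\mathcal L\phi:=\tr(A_0D_F^2\phi)=\Ld J^{-1}(J\phi')',\qquad J:=(\sin r/\rho)^{k\ld/\Ld}\rho^\alpha.$$
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define $\phi$, up to a constant, by $\phi(\pi-r)=\phi(r)$ and
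$$\phi'(r)=\frac\mu{\Ld J(r)}\left\{\chi(r/\ve)\int_0^{\pi/2}J-\int_0^rJ\right\},\qquad0<r\leq\pi/2.$$
Near $0$, $J$ is $r^{k\ld/\Ld}$ times a smooth positive even function, and $J$ is symmetric about $\pi/2$. So $\phi$ is smooth on $F$.

On $[0,\pi/2]$ the function $J$ is increasing and bounded, and $J\geq c\ve^\alpha$ for $r\geq\ve$. Hence $|\phi'|\leq C\ve^{-\alpha}$. The function $\mathcal L\phi+\mu$ vanishes unless $\min(r,\pi-r)\in[\ve,2\ve]$. In that region it is $O(\ve^{-1-\alpha})$, while $|h'|\geq c\delta/\ve$. With $Z:=|h'|/\tau$, we thus have everywhere
\begin{equation}\label{eq-phi}
\tau|\phi'|\leq C\delta^2,\qquad|h'\phi'|\leq C\delta^2Z,\qquad|\mathcal L\phi+\mu|\leq C\delta Z.
\end{equation}

Set $u:=\exp(\tau v+\tau^2\phi)$. Then $\xi:=\D u/(\tau u)=h^{-1}e+\tau\phi'\p_r=e+O(\delta)$, and
$$S:=\frac{D^2u}{\tau^2u}=\xi\otimes\xi+D_F^2\phi+\frac{h'\phi'}h\,e\otimes e-\frac{h'}{\tau h^2}(\p_r\otimes e+e\otimes\p_r).$$
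By \eqref{eq-phi}, each of
$$S(e,e)-1,\qquad|S(e,\p_r)|-Z,\qquad\tr(A_0S)$$
is $O(\delta(1+Z))$. The first two bounds give $|S|\geq c(1+Z)$, and the third then gives $|\tr(A_0S)|\leq C\delta|S|$. So (ii) holds with
$$A:=A_0-\frac{\tr(A_0S)}{|S|^2}S.$$

Finally, let $R:=\tau^{-1}\delta^{-1/4}$. Since $h\leq2$, each ball of radius $R$ contains a segment in the $v$-direction along which $v$ increases by $R/2$. For the metric $R^{-2}g$ this gives (iii), and \eqref{eq-ric-ex} becomes $\Ric\geq-C\delta^{1/2}$. Properties (i) and (ii) persist after normalizing $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
(a) Take $k=2$, $j=1$, $\ld=1/3$, $\mu=p-1$ and $\mu'=1$. Condition \eqref{eq-anti} means $\Ld>4/3$, and
$$\left|P_e^{-1/2}A_0P_e^{-1/2}-\I\right|^2=(\Ld-1)^2+\frac89.$$
The right side equals $1$ at $\Ld=4/3$. Fix $\Ld\in(4/3,2)$ for which it is less than $\theta^2$, and let $\delta\to0$ in Proposition \ref{prop-ex}.

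(b) We first shrink the interval $[\ld,\Ld]$ slightly at both ends, keeping $(n-2)\nu^2>1$. This leaves room for $A-A_0$. Take $\mu=\mu'=\ld$ and put $d:=n-1$, so that $(d-1)\nu^2>1$. It remains to choose $k,j$ satisfying \eqref{eq-anti}, which reads
$$4\nu^2>(1+\nu)^2/k+(1-\nu)^2/j.$$
For even $d\geq6$, take $k=j=d/2$. The condition is then $(d-1)\nu^2>1$. For odd $d\geq7$, take $k=j+1=(d+1)/2$. The condition is $d(d-1)\nu^2+2\nu-\nu^2>d$, which holds. For $d=3,4,5$, take $j=1$ and $k=d-1$. The condition is $\nu>3/5$, $1/2$, $5/11$ respectively, and these numbers are less than $(d-1)^{-1/2}$.
\end{proof}

\begin{example}\label{ex-positive}
On $\R^3\times\R$ consider the following complete metric, of the type introduced by Nabonnand \cite{N}:
$$g=dr^2+a^2g_{S^2}+b^2dv^2,\qquad b=(1+r^2)^{-1/6},\quad a=rb.$$
With $z=r^2/(1+r^2)$, the quantities $-a''/a$, $-b''/b$ and $-a'b'/(ab)$, multiplied by $1+r^2$, are
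$$1-\tfrac79z>\tfrac29,\qquad\tfrac13-\tfrac79z>-\tfrac49,\qquad\tfrac13-\tfrac19z>\tfrac29.$$
Also $0<a'\leq1$. So $\Ric>0$, by \eqref{eq-ricci} with $k=2$ and $l=1$.

Let $e=b^{-1}\p_v$ and $\mathcal Lu:=\La u+9D^2u(e,e)$. This operator is smooth, with ellipticity constants $1$ and $10$. Put $J:=a^2b^{10}$, and define $\phi$ by $\phi(0)=0$ and $\phi'=20J^{-1}\int_0^rJb^{-2}$. Then $\mathcal L(\phi-v^2)=0$. Since $J\sim r^{-2}$ at infinity, $\phi\geq cr^3$ for large $r$.

On $B_{2R}(0)$, $R\geq1$, we have $b\geq cR^{-1/3}$, and hence $v^2<CR^{8/3}$. So $u_R:=\phi-v^2+CR^{8/3}$ is a positive solution in $B_{2R}(0)$, and
$$\sup_{B_R(0)}u_R\geq cR^{1/3}u_R(0)\qquad\mbox{for large $R$}.$$
\end{example}

\begin{thebibliography}{BGM}

\bibitem[AFS]{AFS} D. Azagra, J. Ferrera and B. Sanz, \emph{Viscosity solutions to second order partial differential equations on Riemannian manifolds}, J. Differential Equations 245 (2008).

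\bibitem[BGM]{BGM} A. Banerjee, N. Garofalo and H. Mahmoudian, \emph{A nonlinear Li-Yau inequality and its consequences}, arXiv:2608.28881.

\bibitem[BV]{BV} L. Benatti and I. Y. Violo, \emph{Second-order estimates for the $p$-Laplacian in RCD spaces}, arXiv:2401.09982.

\bibitem[BS]{BS} H. Brezis and G. Stampacchia, \emph{Sur la r\'egularit\'e de la solution d'in\'equations elliptiques}, Bull. Soc. Math. France 96 (1968).

\bibitem[Ca]{Ca} X. Cabr\'e, \emph{Nondivergent elliptic equations on manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 50 (1997).

\bibitem[CM]{CM} A. Cianchi and V. Maz'ya, \emph{Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. 229 (2018).

\bibitem[Co]{Co} H. O. Cordes, \emph{\"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen}, Math. Ann. 131 (1956).

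\bibitem[DLZ]{DLZ} Y. Dong, H. Lin and W. Zheng, \emph{Gradient estimates for $(p,V)$-harmonic functions on Riemannian manifolds}, arXiv:2511.16058.

\bibitem[HS]{HS} A. Haarala and S. Sarsa, \emph{Global second order Sobolev-regularity of $p$-harmonic functions}, arXiv:2204.13550.

\bibitem[IS]{IS} C. Imbert and L. Silvestre, \emph{Estimates on elliptic equations that hold only where the gradient is large}, arXiv:1306.2429.

\bibitem[JL]{JL} T. Jeffres and X. Li, \emph{Li-Yau and Harnack estimates for nonlinear parabolic equations}, arXiv:2610.09009.

\bibitem[JJ]{JJ} V. Julin and P. Juutinen, \emph{A new proof for the equivalence of weak and viscosity solutions for the $p$-Laplace equation}, Comm. Partial Differential Equations 37 (2012).

\bibitem[K]{K} Seick Kim, \emph{Harnack inequality for nondivergent elliptic operators on Riemannian manifolds}, Pacific J. Math. 213 (2004), 281--293.

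\bibitem[KKL]{KKL} Seick Kim, Soojung Kim and K.-A. Lee, \emph{Harnack inequality for nondivergent parabolic operators on Riemannian manifolds}, arXiv:1209.4423.

\bibitem[SK]{SK} Soojung Kim, \emph{Harnack inequality for degenerate and singular operators of $p$-Laplacian type on Riemannian manifolds}, arXiv:1503.09032.

\bibitem[KL]{KL} Soojung Kim and K.-A. Lee, \emph{Parabolic Harnack inequality of viscosity solutions on Riemannian manifolds}, arXiv:1304.7351.

\bibitem[LV]{LV} P.-L. Lions and C. Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. 321 (1995).

\bibitem[MS]{MS} P. Maheux and L. Saloff-Coste, \emph{Analyse sur les boules d'un op\'erateur sous-elliptique}, Math. Ann. 303 (1995), 713--740.

\bibitem[N]{N} P. Nabonnand, \emph{Sur les vari\'et\'es riemanniennes compl\`etes \`a courbure de Ricci positive}, C. R. Acad. Sci. Paris S\'er. A-B 291 (1980).

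\bibitem[T]{T} N. S. Trudinger, \emph{Fully nonlinear, uniformly elliptic equations under natural structure conditions}, Trans. Amer. Math. Soc. 278 (1983), 751--769.

\bibitem[WxZ]{WxZ} X. Wang and L. Zhang, \emph{Local gradient estimate for $p$-harmonic functions on Riemannian manifolds}, arXiv:1010.2889.

\bibitem[WZ]{WZ} Y. Wang and X. Zhang, \emph{Measure estimates, Harnack inequalities and Ricci lower bound}, arXiv:1102.5567.

\bibitem[Y]{Y} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. 28 (1975).

\end{thebibliography}

\end{document}
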